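\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Sq}{\mathbb S}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\re}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\title{Full Reflection of Stationary Sets in $\mathcal P_\kappa\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be inaccessible, and for regular $\lambda>\kappa$ let $\Reg$ be the set of all $x\in\Pw_\kappa\lambda$ of regular order type. It is consistent with GCH that $\kappa$ is supercompact and that, for all regular $\lambda>\kappa$, every stationary set disjoint from $\Reg$ reflects at almost every point of $\Reg$. In the same model, every stationary set reflects at almost every point of each stationary set of higher order.
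\end{abstract}
\maketitle

\section{Introduction}

We ask how many stationary subsets of $\Pw_\kappa\lambda$ can reflect almost everywhere. Here $\kappa$ is an inaccessible cardinal and, for $A\supseteq\kappa$, $\Pw_\kappa A$ is the family of subsets of $A$ of size less than $\kappa$. A property holds for \emph{almost all} $x$ if the exceptions form a nonstationary set. We disregard those $x$ for which $\kappa_x=x\cap\kappa$ is not an ordinal. The club filter then has a base consisting of the sets $C_F$ of all $x$ closed under a function $F:A^{<\omega}\to A$. The order type of $x\in\Pw_\kappa\lambda$ is written $\lambda_x$. A set $S$ \emph{reflects} at $a$ when $\kappa_a$ is regular and uncountable and $S\cap\Pw_{\kappa_a}a$ is stationary in $\Pw_{\kappa_a}a$.

Jech and Shelah \cite{JS} considered the sets
\begin{align*}
E_0&=\{x\in\Pw_\kappa\kappa^+:\cf\lambda_x=\cf\kappa_x\},\\
E_1&=\{x\in\Pw_\kappa\kappa^+:\kappa_x\text{ is inaccessible and }\lambda_x=\kappa_x^+\}.
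\end{align*}
From a supercompact cardinal they obtained a model, with $2^\kappa>\kappa^+$, in which $E_1$ is stationary and each stationary subset of $E_0$ reflects at almost all points of $E_1$. The restriction to $E_0$ is what makes stationary sets survive their forcing. Their theorem leaves out the stationary sets disjoint from $E_0\cup E_1$, the subsets of $E_1$, and all $\lambda>\kappa^+$.

The later related results known to us are negative. For strongly compact $\kappa$, the set $E_1$ can be nonstationary (Krueger \cite{Kr}), and the reflection property called $2$-stationarity can fail in every $\Pw_\kappa\lambda$ with $\lambda>\kappa$ (Sakai and Torres \cite{ST}). The different principle that every stationary set reflects to a set of size $\kappa$ is false (Shelah and Shioya \cite{SS}).

For regular $\lambda>\kappa$ let
\[
\Reg=\{x\in\Pw_\kappa\lambda:\lambda_x\text{ is a regular cardinal}\},\qquad \Sing=\Pw_\kappa\lambda-\Reg .
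\]
The following definition is modelled on the one for sets of ordinals \cite{J,JS93}.

\begin{definition}
For stationary $S,T\subseteq\Pw_\kappa\lambda$, let $S<T$ if for almost all $a\in T$, $a\in\Reg$ and $S$ reflects at $a$. The \emph{order} $o(S)$ is the rank of $S$ in this relation. \emph{Full Reflection} holds in $\Pw_\kappa\lambda$ if $o(S)<o(T)$ implies $S<T$.
\end{definition}

The relation is well-founded. Indeed, if $S_{n+1}<S_n$ for all $n$, choose $C_F$ avoiding all exceptional points. Each $a\in S_n\cap C_F$ then has a subset $x\in S_{n+1}\cap C_F$ with $\kappa_x<\kappa_a$, which yields a decreasing sequence of ordinals.

\begin{theorem}\label{main}
Assume GCH, let $\kappa$ be supercompact, and assume that no cardinal above $\kappa$ is measurable. There is a cofinality-preserving class generic extension in which GCH holds, $\kappa$ is supercompact, and for every regular $\lambda>\kappa$:
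\begin{enumerate}
\item[(a)] $\Reg$ is stationary, and $\kappa_a$ is inaccessible for almost all $a\in\Reg$;
\item[(b)] every stationary subset of $\Sing$ reflects at almost every $a\in\Reg$;
\item[(c)] Full Reflection holds in $\Pw_\kappa\lambda$.
\end{enumerate}
\end{theorem}

The hypotheses are consistent relative to one supercompact cardinal: force GCH \cite{Me} and cut the universe at the next measurable cardinal, if there is one. The proof is local. For $\lambda=\kappa^+$, conclusions (a)--(c) require only GCH, $\kappa^{++}$-supercompactness and a set forcing. In that case (a) implies that $\Reg$ and $E_1$ agree almost everywhere. Since $S<S$ is impossible, we obtain the best possible form of the theorem of \cite{JS}.

\begin{corollary}
If $\kappa$ is supercompact, then in some generic extension GCH holds, $E_1$ is stationary, and a stationary set $S\subseteq\Pw_\kappa\kappa^+$ reflects at almost every point of $E_1$ if and only if $S-E_1$ is stationary.
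\end{corollary}

In Section 2 we show that the set $\Reg$ of reflection points cannot be enlarged, and that a model as in Theorem \ref{main} cannot have a measurable cardinal above $\kappa$. We do not determine the exact consistency strength for a single $\lambda$.

The proof borrows several ideas. The forcing $\Sq$ is a variant of the forcing for indexed squares \cite{CFM,LH}. The use of limit moves in Lemma \ref{game} comes from \cite{JS}. Measuring sets by embeddings of subiterations is the method of Jech and Witzany \cite{JW}, and the stabilization of our ranks plays the part of the repeat points in \cite{JW,GW}. Full models are those of Magidor \cite{Ma}, and recovering a set from the stationary sets that reflect at its supremum is due to Solovay \cite{So}.

\section{Preliminaries}

We begin with the two limitations just mentioned.

\begin{proposition}\label{max}
Let $\lambda>\kappa$ be regular and $T\subseteq\Pw_\kappa\lambda$. If every stationary subset of $\{x:\kappa_x\text{ is singular}\}$ reflects at almost every $a\in T$, then almost all $a\in T$ belong to $\Reg$.
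\end{proposition}

\begin{proof}
For each regular $\rho\in[\kappa,\lambda]$, split $\{\alpha<\rho:\cf\alpha=\omega\}$ into stationary sets $A^\rho_\xi$, $\xi<\rho$. Let
\begin{align*}
S^\rho_\xi&=\{x:\cf\kappa_x=\omega,\ \sup(x\cap\rho)\in A^\rho_\xi\},\\
S^\rho&=\{x:\cf\kappa_x=\cf\sup(x\cap\rho)=\omega_1,\ \cf\sup x=\omega\}\qquad(\rho<\lambda).
\end{align*}
These sets are stationary. (For $S^\rho$, take $\delta\in(\rho,\lambda)$ of cofinality $\omega$ closed under the given function, and build an $\omega_1$-chain of cofinal subsets of $\delta$.) By normality, for almost all $a\in T$ those with indices in $a\cup\{\lambda\}$ all reflect at $a$. Fix such an $a$ which is the trace of an elementary submodel of $H(\lambda)$ containing $\kappa$. Let $\tau_\rho=\cf\sup(a\cap\rho)$.

We have $\tau_\rho\ge\kappa_a$, as otherwise $\sup(x\cap\rho)$ is constant on a club in $\Pw_{\kappa_a}a$. So the disjoint sets $A^\rho_\xi$, $\xi\in a\cap\rho$, meet every club in $\sup(a\cap\rho)$, and $\tau_\rho=|a\cap\rho|$. If $\rho<\lambda$ and $\tau_\rho=\tau_\lambda$, then $\cf\sup(x\cap\rho)=\cf\sup x$ for almost all $x\in\Pw_{\kappa_a}a$, and $S^\rho$ does not reflect. Hence $|a|$ is regular, and $|a\cap\rho|<|a|$ for all regular $\rho\in a$. The inequality extends to singular cardinals $\nu\in a$, because $a\cap\nu$ is a union of $|a\cap\cf\nu|$ such sets. Thus all proper initial segments of $a$ are smaller than $a$, and $\lambda_a=|a|$.
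\end{proof}

\begin{proposition}
Assume GCH. If $\kappa$ is supercompact and $\rho>\kappa$ is measurable, then \ref{main}(b) fails for $\lambda=\rho^{++}$.
\end{proposition}

\begin{proof}
Let $j:V\to M$ witness $\lambda$-supercompactness, let $D$ be a normal measure on $\rho$, and pick $\beta\in\bigcap j''D$. The set $a=\{j(f)(\beta):f\in{}^\rho\lambda\}\in M$ has the order type of ${}^\rho\lambda/D$, which is $\lambda$. Moreover $a\cap j(\kappa)=\kappa$, $\sup a=\sup j''\lambda$, $\beta\in a-j''\lambda$, and $a\in j(C_F)$ for every $F$. If (b) held then, as in the preceding proof, the $\beta$th term of $j(\langle A^\lambda_\xi:\xi<\lambda\rangle)$ would be stationary in $\sup a$. It would then contain some $j(\alpha)$, and we would have $\beta=j(\xi)$, where $\alpha\in A^\lambda_\xi$.
\end{proof}

\begin{definition}
In the \emph{game of length $\alpha$} on a forcing notion, Player I chooses $p_\xi$ for $\xi\le\alpha$ and Player II chooses $q_\xi$ for $\xi<\alpha$. The condition $p_0$ is trivial, and $p_0\ge q_0\ge p_1\ge\cdots$. Player I wins if he can always move. If he has a winning strategy, the forcing is \emph{$\alpha$-strategically closed}.
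\end{definition}

Such a forcing adds no $\alpha$-sequences of ordinals. We refer to \cite{Cu} for the standard facts on iterations and on lifting elementary embeddings.

\begin{definition}
Assume GCH, let $\lambda>\kappa$ be regular, and let $H=H(\lambda)$. A \emph{model} is an $x\prec\langle H,\in\rangle$ with $|x|<\kappa$, $\kappa\in x$ and $\kappa_x\in\kappa$. Put $\lambda_x=\otp(x\cap\lambda)$ and $\gamma_x=\sup(x\cap\lambda)$.

A model $x$ \emph{sees} a function $f$, defined on a set of ordinals, if $\gamma_x\le\sup\dom f$ and $f\re\alpha\in x$ for all $\alpha\in x\cap\lambda$. It sees a set of ordinals if it sees the identity function on that set. A model $a$ is \emph{full} if $\lambda_a$ is regular and there is an isomorphism $\pi_a:H(\lambda_a)\to a$.
\end{definition}

If $a$ is full then $\pi_a(\kappa_a)=\kappa$, so $\kappa_a$ is inaccessible, and $\pi_a(y)=\pi_a''y$ whenever $|y|<\kappa_a$. Hence $\Pw_{\kappa_a}a=a\cap\Pw_\kappa H$, and $a\cap\lambda$ is closed under countable suprema.

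A bijection $b:\lambda\to H$ satisfies $b''x\cap\lambda=x$ for almost all $x$, so we may study reflection in $\Pw_\kappa H$ instead of $\Pw_\kappa\lambda$. A set of models is stationary exactly when, for each $f:H\to H$, it has a member closed under $f$.

\section{The forcing}

Assume GCH. A \emph{stage} is a nonmeasurable regular cardinal $\lambda$ below which there is a largest measurable cardinal $\mu$; we say that $\lambda$ is in the \emph{block} of $\mu$. Measurability here refers to the ground model. We define an iteration $P$ which at each stage $\lambda$ forces with $Q_\lambda=\Sq*\dot U$. The first factor gives the models of singular order type enough structure for their stationary sets to survive. The second destroys certain subsets of $\Reg$.

We first describe one stage $\lambda$, in the extension $V[G_\lambda]$ by the earlier stages. By induction (Lemma \ref{iter}), these have preserved cofinalities and GCH, and no subset of an earlier stage was added after that stage. We write $\kappa$ for the cardinal whose block contains $\lambda$. Until Section 5 only its inaccessibility matters.

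\begin{definition}\label{square}
A nonempty condition in $\Sq$ is a sequence
\[
s=\bigl\langle(\ell_\delta,k_\delta,\langle C_{\delta,k}:k_\delta\le k<\kappa\rangle):\delta\le\gamma^s,\ \delta\text{ a limit ordinal}\bigr\rangle,
\]
whose \emph{top} $\gamma^s<\lambda$ is a limit ordinal, such that:
\begin{enumerate}
\item[(i)] $\ell_\delta\in H$, $k_\delta<\kappa$, and $C_{\delta,k}$ is club in $\delta$. If $\varepsilon<\delta$ is a limit point of $C_{\delta,k}$, then $k_\varepsilon\le k$ and $C_{\varepsilon,k}=C_{\delta,k}\cap\varepsilon$.
\item[(ii)] $k_\delta=0$ if $\cf\delta\ge\kappa$ or $\delta=\gamma^s$.
\item[(iii)] For each model $x$ that sees $s$, one of the following holds:
\begin{itemize}
\item $\lambda_x$ is singular and $k_{\gamma_x}<\kappa_x$;
\item $x$ is full, $k_{\gamma_x}=\kappa_x$, and no other full model $y$ with $\gamma_y=\gamma_x$ sees $s$.
\end{itemize}
\end{enumerate}
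Write $C^s_k=C_{\gamma^s,k}$. For the empty condition let $\gamma^s=0$ and $C^s_k=\emptyset$. For $m<\kappa$, let $t\le_m s$ if $t\supseteq s$ and $C^t_k\cap\gamma^s=C^s_k$ whenever $m\le k<\kappa$. We call $m$ a \emph{threshold}. Let $t\le s$ if $t\le_m s$ for some $m<\kappa$.
\end{definition}

Thus $|\Sq|\le\lambda$. We say that $\delta$ is \emph{marked by} $y$ if $\ell_\delta=y$, $k_\delta=0$ and $\otp C_{\delta,0}=\omega$.

\begin{lemma}\label{gap}
Let $s$ be a condition or a union of a chain of conditions, and let $x$ be a model that sees $s$.
\begin{enumerate}
\item[(a)] If a limit point $\delta<\gamma_x$ of $x\cap\lambda$ is marked by $y$, then $y\in x$.
\item[(b)] Suppose that $\cf\gamma_x>\omega$, $k<\kappa_x$, and $C$ is a club in $\gamma_x$ with $C\cap\delta=C_{\delta,k}$ at all its limit points $\delta<\gamma_x$. Then $x$ sees $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta<\gamma_x$ be a limit point of $x\cap\lambda$. If $\delta\in x$, then $s(\delta)\in x$. Otherwise let $\delta'$ be the least ordinal in $x$ above $\delta$. Then $\cf\delta'\ge\kappa$, so $k_{\delta'}=0$. For $k<\kappa_x$ the set $C_{\delta',k}$ belongs to $x$, so it is unbounded in $\delta$, and $C_{\delta,k}=C_{\delta',k}\cap\delta$. The first $\omega+1$ elements of $C_{\delta',0}$ are in $x$, so $\delta$ is not marked. This proves (a).

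In both cases, if $k_\delta\le k<\kappa_x$ then $C_{\delta,k}\cap\alpha\in x$ for all $\alpha\in x\cap\delta$. Applying this at common limit points of $C$ and $x\cap\lambda$ gives (b).
\end{proof}

\begin{lemma}\label{sclosed}
\begin{enumerate}
\item[(a)] For all $s\in\Sq$ and $\beta<\lambda$ there is $t\le_0s$ with $\gamma^t\ge\beta$.
\item[(b)] If $t\le_ms$, there is $t'\le_{m+1}t$ with $t'\le_0s$ and $\otp C^{t'}_0=\otp C^s_0+\omega$.
\item[(c)] If $s_{n+1}\le_ms_n$ for all $n<\omega$, the tops increase strictly, and $y\in H$, then there is a common $\le_{m+1}$-extension whose top is $\sup_n\gamma^{s_n}$ and is marked by $y$.
\item[(d)] For $\alpha<\lambda$, Player I has a winning strategy in the game of length $\alpha$ such that $p_\eta\le_0p_\xi$ for $\xi<\eta$, and $p_{\xi+1}\le_{m+1}q_\xi$ whenever $q_\xi\le_mp_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
At all new ordinals $\delta$ we put $k_\delta=0$. Clause (iii) is then automatic for models $x$ with $\gamma_x=\delta$ of cofinality $\omega$.

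(a) Assume that $\beta>\gamma^s$ is a limit ordinal. For limit $\delta\in(\gamma^s,\beta]$ put $\ell_\delta=\beta$ and $C_{\delta,k}=C^s_k\cup[\gamma^s,\delta)$. A model $x$ with $\gamma^s<\gamma_x\le\beta$ that saw this sequence would contain $\beta$, so there is none.

(b) Let $\gamma^{t'}=\gamma^t+\omega$ and $J=[\gamma^t,\gamma^t+\omega)$. Put $C^{t'}_k=C^t_k\cup J$ for $k>m$, and $C^{t'}_k=C^s_k\cup\{\gamma^s\}\cup J$ for $k\le m$.

(c) At the new top use the label $y$, the club $\bigcup_nC^{s_n}_k$ for $k>m$, and $\{\gamma^{s_n}:n<\omega\}$ for $k\le m$.

(d) Player I answers $q_\xi$ by raising its top above $\omega\cdot\alpha$ as in (a), and then applying (b) with $s=p_\xi$ and the least possible $m$. At a limit $\eta$ he takes the supremum $\gamma$ of the tops, with $C_{\gamma,k}=\bigcup_{\xi<\eta}C^{p_\xi}_k$. Then $\otp C_{\gamma,0}=\omega\cdot\eta<\gamma$. To check (iii), suppose that $x$ sees the sequence, $\gamma_x=\gamma$ and $\cf\gamma>\omega$. By Lemma \ref{gap}, $x$ sees $C_{\gamma,0}$. So $\beta\mapsto\otp(C_{\gamma,0}\cap\beta)$ maps $x\cap\lambda$ into a proper initial segment of itself. This map is nondecreasing and not eventually constant, so $\lambda_x$ is singular.
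\end{proof}

Let $W$ be the extension of $V[G_\lambda]$ by $\Sq$; it has the same $H$. In $W$, let $X$ be the club of models that see the generic sequence, and let
\[
E=\{x\in X:\lambda_x\text{ is regular}\},\qquad L=X-E.
\]
By \ref{square}(iii), each $a\in E$ is full, is determined by $\gamma_a$, and has $k_{\gamma_a}=\kappa_a$. Each $x\in L$ has $k_{\gamma_x}<\kappa_x$.

We now describe, in $W$, the forcings that destroy subsets of $E$. An \emph{$R$-name} for a subset of $X$ will mean a set $\dot T\subseteq X\times R$, interpreted in the usual way.

\begin{definition}
A \emph{scheme} is a system $\langle u_i,\dot B_i:i\in I\rangle$ in which $u_i\subseteq I$, $|u_i|\le\lambda$, and the relation $i'\in u_i$ is transitive and well-founded. A set $u\subseteq I$ is \emph{closed} if $u_i\subseteq u$ for all $i\in u$. By recursion, we define forcings $R|u$ for closed $u$, and require that $\dot B_i\subseteq E\times(R|u_i)$.

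A condition in $R|u$ is a function $p$, defined on a subset of $u$ of size $<\lambda$, such that for all $i\in\dom p$:
\begin{enumerate}
\item[(i)] $p(i)\in H^{<\lambda}$ and $p\re u_i\in R|u_i$;
\item[(ii)] $p\re u_i\Vdash a\notin\dot B_i$ for every $a\in E$ that sees $p(i)$.
\end{enumerate}
The order is coordinatewise extension. We write $R$ both for the scheme and for $R|I$. An \emph{embedding} of schemes is an injection $e$ of the index sets with $u_{e(i)}=e''u_i$ which, acting on conditions by renaming coordinates, carries $\dot B_i$ to $\dot B_{e(i)}$.
\end{definition}

\begin{lemma}\label{union}
Let $q$ be the coordinatewise union of a set $D$ of fewer than $\lambda$ conditions whose values at each coordinate form a chain. Suppose that $q\re u_i\Vdash a\notin\dot B_i$ whenever $q\re u_i$ is a condition and $a\in E$ sees $q(i)$ but sees no $p(i)$, $p\in D$. Then $q$ is a condition.
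\end{lemma}

\begin{proof}
Verify (i) and (ii) by induction on $i$. If $a$ sees $p(i)$ for some $p\in D$, use $q\re u_i\le p\re u_i$.
\end{proof}

For countable $D$ the hypothesis is vacuous, since $\cf\gamma_a>\omega$. So two conditions are compatible exactly when they are comparable at each common coordinate. It follows that $R|u$ is a complete suborder of $R$, with projection $p\mapsto p\re u$. By the $\Delta$-system lemma, $R$ has the $\lambda^+$-chain condition.

We may add coordinates with empty value to a condition, or append one term to each of its values. We may also \emph{pad} it: if $\beta<\lambda$ exceeds all the lengths, continue the values up to length $\beta$ with the constant $\beta$. A model that saw a padded value but not the original one would contain $\beta$ and have supremum at most $\beta$, which is impossible. Thus $R$ adds for each $i$ a function $\lambda\to H$ which no member of $B_i$ sees. Hence $B_i$ becomes nonstationary.

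Call a sequence $\langle y_\xi:\xi<\alpha\rangle\in H$ \emph{free} if there are no $a\in E$ and $\eta\le\alpha$ such that $\cf\eta=\lambda_a$ and $y_\xi\in a$ for cofinally many $\xi<\eta$. For example, $y_\xi=(\alpha,\xi)$ defines a free sequence, since $|a\cap\alpha|<\lambda_a$ when $\alpha\in a$.

\begin{lemma}\label{game}
Let $u$ be closed, let $g$ be generic for $R|u$, and let $R/g=\{p\in R:p\re u\in g\}$. In $W[g]$ there is a rule which computes $p_\xi$ from the earlier moves and a parameter $y_\xi$, and which wins the game of length $\alpha<\lambda$ on $R/g$ for Player I whenever $\langle y_\xi:\xi<\alpha\rangle$ is free. In particular, $R$ and $R/g$ are $\alpha$-strategically closed for all $\alpha<\lambda$.
\end{lemma}

\begin{proof}
The argument is applied first with $u=\emptyset$, to all schemes. This shows that in the general case $g$ adds no sequences of length $<\lambda$, and that fewer than $\lambda$ members of $g$ always have a lower bound in $g$. All choices below are made by a fixed well-ordering.

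Player I answers $q_\xi$ by padding its coordinates outside $u$ to a common length $\beta_{\xi+1}$, greater than all those used before. At a limit $\eta$ let $\beta_\eta=\sup_{\xi<\eta}\beta_{\xi+1}$. He forms the coordinatewise union $q$ of the earlier moves and of a member of $g$ extending their restrictions to $u$. If $\eta<\alpha$, he appends $y_\eta$ at each coordinate outside $u$; it occupies position $\beta_\eta$.

Suppose that $a\in E$ sees $q(i)$ but none of the sequences of which $q(i)$ is the union. Then $i\notin u$ and $\gamma_a=\beta_\eta$, so $\cf\eta=\lambda_a$. As $a\cap\lambda$ is closed under countable suprema, $\beta_\xi\in a$ for cofinally many limit $\xi<\eta$. For all large such $\xi$ we get $y_\xi=q(i)(\beta_\xi)\in a$, contrary to freeness. So $q$ is a condition by Lemma \ref{union}.
\end{proof}

The next lemma is the purpose of $\Sq$. It removes the restriction to $E_0$.

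\begin{lemma}\label{pres}
With $u$ and $g$ as above, $R/g$ preserves all stationary subsets of $L$ that belong to $W[g]$.
\end{lemma}

\begin{proof}
Work in $W[g]$. Let $S\subseteq L$ be stationary, let $p\in R/g$, and let $\dot f$ name a function $H\to H$. Enumerate $H$ as $\langle h_\beta:\beta<\lambda\rangle$. Take an elementary submodel $N$ of a large $H(\Theta)$, with a well-ordering, such that $N$ contains these objects and the rule of Lemma \ref{game}, and $x=N\cap H\in S$.

If $\cf\gamma_x=\omega$, let $k=0$ and let $C\subseteq x$ be cofinal in $\gamma_x$ of order type $\omega$. Otherwise let $k=k_{\gamma_x}<\kappa_x$ and $C=C_{\gamma_x,k}$. In either case $k\in x$ and $x$ sees $C$, by Lemma \ref{gap}. Let $\langle c_\xi:\xi<\alpha\rangle$ enumerate $C$ increasingly, and let $y_\xi=(k,c_\xi)$.

This sequence is free. Suppose that $a$ and $\eta$ were a counterexample, and let $\delta=\sup_{\xi<\eta}c_\xi$. Then $\alpha>\omega$, and $\gamma_a=\delta$ because $\cf\eta=\otp(a\cap\lambda)$. Now $\delta$ is $\gamma_x$ or a limit point of $C_{\gamma_x,k}$, so $\kappa_a=k_\delta\le k$. This contradicts $k\in a$.

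Let I follow the rule. Let II play as $q_\xi$ the least extension of $p_\xi$ and $p$ that decides $\dot f(h_\beta)$ for all $\beta\le c_\xi$. Given $\beta\in x\cap\lambda$, let $\xi$ be least with $c_\xi\ge\beta$. As $x$ sees $C$, the sequence $\langle c_\zeta:\zeta\le\xi\rangle$ is in $N$. Hence so are $q_\xi$ and the value it gives to $\dot f(h_\beta)$. Therefore $p_\alpha$ forces that $x$ is closed under $\dot f$.
\end{proof}

Next we decide which subsets of $E$ to destroy. This determines a scheme $U$, whose generic filter will be called $\Gamma$. A superscript, as in $W^\nu,X^\nu,U^\nu,\Gamma^\nu$, refers to the stage $\nu$.

For $a\in E$ and $Y\subseteq H$ let $Y_a=\pi_a^{-1}[Y]$. Call $a$ \emph{typical} if $\lambda_a$ is a stage in the block of $\kappa_a$ and $X_a=X^{\lambda_a}$. Then also $E_a=E^{\lambda_a}$.

A \emph{triple} is $t=(R,p,\dot T)$, where $R$ is a scheme with $I\subseteq H$, $p\in R$, and $\dot T$ is an $R$-name for a subset of $X$. We regard $t$ as a finite list of predicates on $H$, among them the set of conditions, so that $t_a=(R_a,p_a,\dot T_a)$ makes sense when $p\in a$.

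Suppose that $a$ is typical and that $R_a\in W^{\lambda_a}$ is a scheme of stage $\lambda_a$. Each embedding $e\in W^{\lambda_a}$ of $R_a$ into $U^{\lambda_a}$ gives a filter
\[
g_e=\{r\in R_a:e(r)\in\Gamma^{\lambda_a}\},
\]
which is generic over $W^{\lambda_a}$. Let $q_e$ be the coordinatewise union of $\pi_a''g_e$. Finally, let $A(t)$ be the set of typical $a$ such that $t_a$ is a triple of stage $\lambda_a$ and
\begin{quote}
for some such $e$ with $p_a\in g_e$, some lower bound of $\pi_a''g_e$ in $R$ forces $a\in\dot T$.
\end{quote}

\begin{definition}\label{rank}
We assign to each triple a rank, an ordinal or $\infty$. Triples of rank $\infty$ are called \emph{null}, and the others \emph{positive}. Let $\rk(R,p,\dot T)=0$ if $p$ does not force $\dot T\cap L$ to be nonstationary.

Let $\delta\ge1$, and suppose that the triples of rank $<\delta$ are known. Let $F_\delta$ be the normal filter on $X$, possibly improper, generated in $W$ by:
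\begin{enumerate}
\item[(i)] the clubs, and the set of typical $a\in E$;
\item[(ii)] for each $Y\subseteq H$, the set of typical $a$ with $Y_a\in W^{\lambda_a}$;
\item[(iii)] for each triple $t$, the set of typical $a$ such that
\[
t_a\text{ is a positive triple of stage }\lambda_a\iff\rk t<\delta .
\]
\end{enumerate}
A triple $t$ not yet ranked gets rank $\delta$ if $A(t)$ is $F_\delta$-positive. A triple that is never ranked has rank $\infty$.
\end{definition}

The members of $F_\delta$ are the supersets of diagonal intersections of $\lambda$ generators. As the triples form a set, $F_\delta$ has an eventual value $F_\infty$.

Given a predicate $Y$ on $H$, $F_\delta$-almost every $a$ satisfies $a\prec\langle H,\in,X,Y\rangle$ and $Y_a\in W^{\lambda_a}$. So a given scheme, triple, closed set, dense set or isomorphism collapses, for $F_\delta$-almost all $a$, to an object of the same kind at stage $\lambda_a$. (Well-foundedness is expressible, since $H$ is closed under $\omega$-sequences.) We use this without further mention. In particular, isomorphic triples have the same set $A(t)$ modulo every $F_\delta$, and so have the same rank. We may therefore use ranks for all \emph{small} schemes, those with $|I|\le\lambda$, identifying them with copies for which $I\subseteq H$.

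\begin{definition}
A scheme $R$ is \emph{legal} if $(R|u_i,\emptyset,\dot B_i)$ is null for each $i$. The scheme $U$ has index set $\bigcup_{\xi<\lambda^+}I_\xi$. Here $I_\xi$ consists of all $i=(\xi,u,\dot B)$ such that $u\subseteq\bigcup_{\zeta<\xi}I_\zeta$ is closed, $|u|\le\lambda$, $\dot B\subseteq E\times(U|u)$, and $(U|u,\emptyset,\dot B)$ is null. For such $i$ we put $u_i=u$ and $\dot B_i=\dot B$.
\end{definition}

Thus $U$ is legal, and $U\subseteq H(\lambda^+)$.

\begin{lemma}\label{ext}
Let $R$ be a small legal scheme, $u$ closed, and $p\in R$. Every embedding $e\in W$ of $R|u$ into $U$ with $e(p\re u)\in\Gamma$ extends to an embedding $e'\in W$ of $R$ into $U$ with $e'(p)\in\Gamma$.
\end{lemma}

\begin{proof}
Let $r\le e(p\re u)$. By recursion on $i\notin u$, put $e'(i)=(\xi,e'[u_i],e'(\dot B_i))$. By legality this is an index of $U$ for all large $\xi<\lambda^+$. Choose it outside $\dom r$ and different from all values already assigned. Then $e'(p)$ is compatible with $r$, and the lemma follows by genericity.
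\end{proof}

This completes the definition of $Q_\lambda=\Sq*\dot U$. Using only names in $H(\lambda^+)$, we have $Q_\lambda\subseteq H(\lambda^+)$. For conditions in $Q_\lambda$, the relation $\le_m$ means $\le$ together with $\le_m$ on the first coordinates, and the top is that of the first coordinate. The iteration is like an Easton iteration, except that thresholds must be uniform on each block. This will be needed in Section 5.

\begin{definition}
A condition in $P_\alpha$ is a function $p$ on a set of stages below $\alpha$. The domain is an \emph{Easton set}, that is, it is bounded below every inaccessible cardinal, and each $p(\lambda)\in H(\lambda^+)$ is a $P_\lambda$-name for a member of $Q_\lambda$. Let $q\le p$ if $\dom q\supseteq\dom p$ and for every measurable $\mu$ there is a single $m<\mu$ such that
\[
q\re\lambda\Vdash q(\lambda)\le_mp(\lambda)\quad\text{for all $\lambda\in\dom p$ in the block of $\mu$.}
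\]
Let $P=\bigcup_\alpha P_\alpha$. If $G$ is generic for $P$, let $G_\alpha=G\cap P_\alpha$.
\end{definition}

\begin{lemma}\label{iter}
For a stage $\lambda$, $P_{\lambda+1}$ is equivalent to $P_\lambda*\dot Q_\lambda$. For regular $\rho$, $P_{\rho+1}$ has size at most $\rho^+$ and has the $\rho^+$-chain condition, and the rest of the iteration is $\rho$-strategically closed in $V[G_{\rho+1}]$. The forcing $P$ and all $P_\alpha$ preserve ZFC, cofinalities and GCH.
\end{lemma}

\begin{proof}
We argue by induction on the length. We have $P_\rho\subseteq H(\rho)$, and $Q_\rho$, if defined, has the $\rho^+$-chain condition. This gives the size and the chain condition.

The rest of the iteration is defined in $V[G_{\rho+1}]$ by the same rule. The usual proof of the factor lemma applies, provided that names for thresholds can be replaced by ordinals. In the block of $\mu>\rho$, a $P_{\rho+1}$-name for a threshold has a bound below $\mu$, since $|P_{\rho+1}|<\mu$. At most one other block extends beyond $\rho$, and its threshold can be decided by strengthening the condition in $P_{\rho+1}$. Deciding one threshold likewise proves the first assertion.

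In the game of length $\rho$, Player I plays at each coordinate $\lambda>\rho$, from the moment it appears, by the strategies of Lemmas \ref{sclosed}(d) and \ref{game}. If II uses the threshold $m$ on a block, the reply has threshold $m+1$ throughout that block. The moves of I extend one another with threshold $0$, so his limit moves extend all earlier moves. Their domains are Easton sets, being unions of at most $\rho$ Easton sets above $\rho$.

Thus every $\rho$-sequence of ordinals lies in $V[G_{\rho+1}]$. This gives ZFC for the class forcing, and with the chain condition it gives preservation of cofinalities. Counting names gives $2^\rho=\rho^+$ for regular $\rho$, and $2^\nu=\nu^{\cf\nu}=\nu^+$ for singular $\nu$.
\end{proof}

\section{Reflection in the generic extension}

We again fix a stage $\lambda$, and determine the relation $<$ in $W[\Gamma]=V[G_{\lambda+1}]$. Later stages add no subsets of $\lambda$, so they do not change it.

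\begin{lemma}\label{master}
Let $R$ be a small legal scheme and $\delta\ge1$. For $F_\delta$-almost all $a$, the scheme $R_a$ is legal at stage $\lambda_a$, and $q_e\in R$ for every embedding $e\in W^{\lambda_a}$ of $R_a$ into $U^{\lambda_a}$.
\end{lemma}

\begin{proof}
Each $t_i=(R|u_i,\emptyset,\dot B_i)$ is null. By normality, for $F_\delta$-almost all $a$ and all $i\in I\cap a$, the triple $(t_i)_a$ is null and $a\notin A(t_i)$. The first fact says that $R_a$ is legal.

Let $e$ be given. For each $\beta<\lambda_a$, densely many $r\in R_a$ have pairwise distinct values of a common length greater than $\beta$: pad, and then append to each value its own index. So every $q_e(i)$ has length $\gamma_a$.

We apply Lemma \ref{union}. Suppose that $q_e\re u_i$ is a condition, and that $b\in E$ sees $q_e(i)$ but sees no $\pi_a(r)(i)$, $r\in g_e$. Then $\gamma_b=\gamma_a$, so $b=a$. Choose $r\in g_e$ as above with $i\in\dom\pi_a(r)$. As $a$ sees $q_e(i)$, it contains $\pi_a(r)(i)$. The function $\pi_a(r)\in a$ is one-to-one, so $i\in a$. Hence $a\notin A(t_i)$. Applied to the restriction of $e$ to $(u_i)_a$, this says that no extension of $q_e\re u_i$ forces $a\in\dot B_i$, as required.
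\end{proof}

\begin{lemma}\label{basic}
Let $t=(R,p,\dot T)$ be a triple.
\begin{enumerate}
\item[(a)] If $r\le p$ and $r\Vdash\dot T'\subseteq\dot T$, then $\rk(R,r,\dot T')\ge\rk t$. If $p\Vdash\dot T=\emptyset$, then $t$ is null.
\item[(b)] There is $q\le p$ such that $\rk(R,r,\dot T)=\rk t$ for all $r\le q$.
\item[(c)] If $R$ is legal, $u$ is closed and $\dot T$ is an $R|u$-name, then $t$ has the same rank as $t'=(R|u,p\re u,\dot T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is immediate from the definitions.

(b) Let $\delta=\rk t$. If $\delta=\infty$, take $q=p$. If $\delta=0$, let $q$ force that $\dot T\cap L$ is stationary. Otherwise, suppose that $D=\{r\le p:\rk(R,r,\dot T)>\delta\}$ is dense below $p$. For $F_\delta$-almost all $a$, the set $D_a\in W^{\lambda_a}$ is dense below $p_a$, and $a\notin A(R,r,\dot T)$ for all $r\in D\cap a$. Take such an $a\in A(t)$, with witness $e$. Then $g_e$ meets $D_a$, so $a\in A(R,r,\dot T)$ for some $r\in D\cap a$, a contradiction.

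(c) By Lemma \ref{pres}, $\rk t=0$ if and only if $\rk t'=0$. It remains to show that $A(t)=A(t')$ modulo each $F_\delta$. A witness for $a\in A(t)$ restricts to one for $a\in A(t')$. Conversely, let $a$ be as in Lemma \ref{master}, and let $e$ and the lower bound $q\in R|u$ witness $a\in A(t')$. By Lemma \ref{ext} at stage $\lambda_a$, $e$ extends to an embedding $e'$ of $R_a$ with $p_a\in g_{e'}$. Then $q_{e'}\in R$ and $q\le q_{e'}\re u$. The coordinatewise union of $q$ and $q_{e'}$ witnesses $a\in A(t)$.
\end{proof}

By the chain condition, each $T\subseteq X$ in $W[\Gamma]$ has a name $\dot T$ in a small scheme $R=U|u$. By (b), for some $p\in\Gamma\cap R$ the rank of $(R,r,\dot T)$ is the same for all $r\le p$. We call this value $\rk T$, and say that $p$ \emph{decides} it. By (a) and (c), it does not depend on $u$, $\dot T$ or $p$.

\begin{lemma}\label{stat}
In $W[\Gamma]$, $T$ is stationary if and only if $\rk T<\infty$, and $T\cap L$ is stationary if and only if $\rk T=0$.
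\end{lemma}

\begin{proof}
The second assertion follows from Lemma \ref{pres}.

Suppose that $1\le\delta=\rk T<\infty$ but that no member of $T$ is closed under $f:H\to H$. Choose a small $R=U|u$ with names $\dot T$ and $\dot f$, and $p\in\Gamma\cap R$ which forces this and decides $\rk T$. For $F_\delta$-almost all $a$, all $e$ and all $h\in a$, the set $\pi_a''g_e$ contains a condition deciding $\dot f(h)$, and the value lies in $a$. Taking such an $a\in A(R,p,\dot T)$, we get an extension of $p$ forcing that $a$ belongs to $\dot T$ and is closed under $\dot f$. This is a contradiction.

Suppose that $p\in\Gamma\cap R$ decides that $\rk T=\infty$. Let $\dot B$ consist of all $(a,r)\in E\times R$ such that $r\le p$ and $r\Vdash a\in\dot T$. By \ref{basic}(a), $(R,r,\dot B)$ is null whenever $r$ extends $p$ or is incompatible with $p$. By \ref{basic}(b), $(R,\emptyset,\dot B)$ is null. So $\dot B$ is one of the names $\dot B_i$ of $U$, and $T\cap E=B_i$ is nonstationary. So is $T\cap L$, because $\rk T\ne0$.
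\end{proof}

\begin{lemma}\label{full}
For stationary $S,T\subseteq X$ in $W[\Gamma]$, $S<T$ if and only if $\rk S<\rk T$.
\end{lemma}

\begin{proof}
Let $\sigma=\rk S$ and $\tau=\rk T$. Both sides fail if $\tau=0$, so let $\tau\ge1$. Choose a small $R=U|u$ with names $\dot S$ and $\dot T$, and $p\in\Gamma\cap R$ deciding both ranks. We claim that for $\delta\ge1$, for $F_\delta$-almost all $a$, and for all $e$ with $p_a\in g_e$,
\begin{equation}
q_e\Vdash\bigl(\dot S\text{ reflects at }a\iff\sigma<\delta\bigr).\tag{$*$}
\end{equation}
Let $\bar S$ be the value of $\dot S_a$ under $g_e$. By elementarity and the genericity of $g_e$, the condition $q_e$ forces $\dot S\cap\Pw_{\kappa_a}a=\dot S\cap a=\pi_a''\bar S$. So it forces that $\dot S$ reflects at $a$ exactly when $\bar S$ is stationary, and this can be checked in $V[G_{\lambda_a+1}]$.

If $\sigma<\delta$, all triples $(R,r,\dot S)$ with $r\le p$ have rank less than $\delta$. By \ref{rank}(iii) and normality, all $(R_a,r,\dot S_a)$ with $r\le p_a$ are then positive. If $\sigma\ge\delta$, then $(R_a,p_a,\dot S_a)$ is null. Since $e$ is an isomorphism onto a closed part of $U^{\lambda_a}$, Lemma \ref{stat} at stage $\lambda_a$ shows that $\bar S$ is stationary in the first case and nonstationary in the second. This proves $(*)$.

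Let $\dot N$ be an $R$-name for the set $N$ of all $a\in T$ at which $S$ does not reflect. By \ref{basic}(a), $\rk(R,r,\dot N)\ge\tau$ for all $r\le p$. If $\sigma<\tau$, then by $(*)$ the set $A(R,p,\dot N)$ is not $F_\delta$-positive for any $\delta\ge\tau$. So $\rk N=\infty$, and $N$ is nonstationary. If $\sigma\ge\tau$, then by $(*)$ we have $A(R,r,\dot T)\subseteq A(R,r,\dot N)$ modulo $F_\tau$ for each $r\le p$. So $\rk N=\tau$, and $N$ is stationary.
\end{proof}

It follows that $o(S)$ is the order type of the set of those ranks of stationary sets that are less than $\rk S$. This gives \ref{main}(c). Stationary subsets of $L$ have rank $0$ while $\rk E>0$, which gives \ref{main}(b). The members of $E$ are full, which gives the second half of \ref{main}(a).

\section{Preservation of the set $\Reg$}

Now let $\kappa$ be the cardinal of Theorem \ref{main}. Its block consists of all regular cardinals above it. It remains to prove that $\kappa$ is supercompact in $V[G]$. Then $\Reg$ belongs to every normal fine measure on $\Pw_\kappa\lambda$, and so is stationary.

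Fix a regular $\theta>\kappa$ and let $\chi=\theta^+$. Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\chi$ and ${}^\chi M\subseteq M$. The definition of $P_{\chi+1}$ involves no choices and depends only on $H(\chi^+)$. Hence the stages up to $\chi$, with their ranks and schemes, are the same in $M$ as in $V$, and
\[
j(P_{\theta+1})\simeq P_{\chi+1}*\dot{\mathbb T}.
\]
By the chain condition, $M[G_{\chi+1}]$ is closed under $\chi$-sequences in $V[G_{\chi+1}]$. So it contains $j''G_{\theta+1}$, and $\mathbb T$ is $\chi$-strategically closed in both models. For $p\in G_{\theta+1}$ we have $j(p)\re j(\kappa)=p\re\kappa\in G_\kappa$.

The assumption on measurable cardinals enters through the next lemma.

\begin{lemma}\label{detect}
If $\rho\le\theta+1$ and $\beta<j(\rho)$ is not in the range of $j$, then there is $c:\rho\to\kappa$ in $V$ with $j(c)(\beta)\ge\kappa$.
\end{lemma}

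\begin{proof}
The ultrafilter $\{A\subseteq\rho:\beta\in j(A)\}$ is nonprincipal and $\kappa$-complete. Its completeness is a measurable cardinal, and so equals $\kappa$. Let $c$ describe a partition of $\rho$ into $\kappa$ sets outside the ultrafilter.
\end{proof}

\begin{lemma}\label{lift}
Some $\bar p\in\mathbb T$ extends the part above $\chi$ of $j(p)$, for all $p\in G_{\theta+1}$.
\end{lemma}

\begin{proof}
The domain of $\bar p$ is the union of the sets $j(\Lambda)$, where $\Lambda\in V$ ranges over the Easton sets of stages in $(\kappa,\theta]$. There are at most $\chi<j(\kappa)$ of these, so the union is an Easton set in $M$. We choose $\bar p(\nu)$ by recursion so that
\[
\bar p\re\nu\Vdash\bar p(\nu)\le_\kappa j(p)(\nu)
\]
for all $p\in G_{\theta+1}$ with $\nu\in\dom j(p)$. This suffices, since $\kappa$ is an admissible threshold in the block of $j(\kappa)$.

Let $G^*$ be a generic for the iteration of $M$ below $\nu$ which extends $G_{\chi+1}$ and contains $\bar p\re\nu$. Work in $M[G^*]$, and let $D\subseteq Q_\nu$ be the set of values of the names $j(p)(\nu)$. If $q\le p$ in $G_{\theta+1}$, then one threshold $m<\kappa$ works for the whole block of $\kappa$, and $j(m)=m$. Hence $D$ is directed under $\le_\kappa$. We must find a $\le_\kappa$-lower bound for $D$.

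\smallskip
\emph{Step 1: the set $a$.} Fix $\Lambda$ with $\nu\in j(\Lambda)$. Let $\mathcal F$ be the set of all functions $f\in V$ on $\Lambda$ such that each $f(\lambda)\in H(\lambda^+)$ is a $P_\lambda$-name for an element of $H(\lambda)$. Then $|\mathcal F|\le\chi$. Let $f^*$ be the value of $j(f)(\nu)$, and put
\[
a=\{f^*:f\in\mathcal F\},\qquad\gamma=\sup(a\cap\nu).
\]
Note that $j(y)\in a$ for all $y\subseteq\kappa$ in $V$. Let $\mathcal F_0$ consist of those $f\in\mathcal F$ that name ordinals, and write $f<f'$ if $f(\lambda)<f'(\lambda)$ is forced for all $\lambda\in\Lambda$.

No $\omega$-sequences have been added, and $j$ commutes with countable pointwise suprema. So $a\cap\nu$ is closed under countable suprema, and $\omega<\cf\gamma\le\chi$. The tops of members of $D$ are cofinal in $\gamma$, by \ref{sclosed}(a) and genericity. Let $s$ be the union of the first coordinates of members of $D$. It is defined at all limit ordinals below $\gamma$.

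\smallskip
\emph{Step 2: every model $x$ with $\gamma_x=\gamma$ that sees $s$ includes $a$.} By \ref{gap}(a), it is enough to show that for $c\in\mathcal F$, every club $C\subseteq\gamma$ has a member marked by $c^*$.

The set $K=\{f\in\mathcal F_0:f^*\in C\}$ belongs to $M[G_{\chi+1}]\subseteq V[G_{\chi+1}]$, by strategic closure. It is closed under pointwise suprema of $<$-increasing $\omega$-sequences. It is also $<$-cofinal in $\mathcal F_0$: given $f$, take $h$ with $f^*<h^*\in C$, and form the pointwise maximum of $h$ and $f+1$.

Work in $V$, and let $p_0\in P_{\chi+1}$ be any condition with $\Lambda\subseteq\dom p_0$ that forces these two properties of $\dot K$. Using \ref{sclosed}(a), choose $p_0\ge p_1\ge\cdots$ and $f_0<f_1<\cdots$ so that $p_{n+1}\Vdash f_n\in\dot K$ and, for all $\lambda\in\Lambda$,
\[
p_{n+1}\re\lambda\Vdash\text{top of }p_n(\lambda)<f_n(\lambda)<\text{top of }p_{n+1}(\lambda).
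\]
In each block the countably many thresholds are bounded. So Lemmas \ref{sclosed}(c) and \ref{union}, applied coordinatewise, give a lower bound $p$. Let $f=\sup_nf_n$. We can arrange that, for $\lambda\in\Lambda$, $p\re\lambda$ forces the top of $p(\lambda)$ to be $f(\lambda)$ and to be marked by $c(\lambda)$. Also $p\Vdash f\in\dot K$. By genericity some such $p$ is in $G_{\chi+1}$. Then $f^*\in C$ is marked by $c^*$.

\smallskip
\emph{Step 3: the first coordinate.} Let $x$ be as in Step 2. Here $\kappa_x=x\cap j(\kappa)$, and $\kappa_x\ge\kappa$.

Suppose that $\kappa_x>\kappa$. Since $a\subseteq x$, the set of cardinals below $j(\kappa)$ that are measurable in $M$ is an element of $x$. Its least member above $\kappa$ is then in $x$, and exceeds $\chi$. So $\cf\lambda_x\le\chi<\kappa_x$, and $\lambda_x$ is singular.

If $\nu$ is not in the range of $j$, then $a$ meets $[\kappa,j(\kappa))$ by Lemma \ref{detect}, and so always $\kappa_x>\kappa$.

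If $\nu=j(\lambda)$, then $j$ lifts to $V[G_\lambda]\to M[G^*]$, and $a=j''H(\lambda)$ is a full model. We show that $\kappa_x=\kappa$ implies $x=a$. An ordinal $\beta\in x-a$ would be less than $j(\rho)$ for some $\rho<\lambda$. For $c$ as in Lemma \ref{detect} we would have $j(c)\in x$, and so $\kappa\le j(c)(\beta)<\kappa_x$. Thus $x$ and $a$ have the same ordinals. Each element of $x$ is coded by a set $A\in x$ with $A\subseteq j(\rho)$ for some $\rho<\lambda$. The set $\bar A=j^{-1}[A]$ belongs to $H(\lambda)$, which is the same in $V[G_\lambda]$ and in $M[G^*]$. The sets $A$ and $j(\bar A)$ belong to $x$ and have the same members in $x$, so they are equal. Hence $x=a$.

Now extend $s$ by putting $k_\gamma=\kappa$ and, for $\kappa\le k<j(\kappa)$,
\[
C_{\gamma,k}=\bigcup\{C^{s'}_k:(s',\dot v)\in D\}.
\]
Add the top $\gamma+\omega$, with $k_{\gamma+\omega}=0$. Its clubs are $C_{\gamma,k}\cup[\gamma,\gamma+\omega)$ for $k\ge\kappa$, and $[\gamma,\gamma+\omega)$ for $k<\kappa$. The two new labels are arbitrary. Clauses (i) and (ii) of Definition \ref{square} hold because $D$ is $\le_\kappa$-directed and $\cf\gamma<j(\kappa)$. Clause (iii) has just been verified. We obtain a condition $t$ which is $\le_\kappa$ all first coordinates of members of $D$.

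\smallskip
\emph{Step 4: the second coordinate.} Force with $\Sq$ below $t$. Let $q$ be the coordinatewise union of the values of the second coordinates of members of $D$. Its domain has size $<\nu$. It remains to show that $q\in U^\nu$.

First suppose that $\nu$ is not in the range of $j$. For $f\in\mathcal F_0$, densely many $p\in P_{\theta+1}$ have the following property: for each $\lambda\in\Lambda$, all sequences in the second coordinate of $p(\lambda)$ are forced to have length between $f(\lambda)$ and the top of $p(\lambda)$. Indeed, first pad the second coordinate. Then use \ref{sclosed}(a) and (b) to extend the first, with threshold $0$, so that it decides a bound for the lengths and has top above that bound. Consequently each $q(i)$ has length $\gamma$. By Step 3, no $b\in E^\nu$ has $\gamma_b=\gamma$. So $q$ is a condition by Lemma \ref{union}.

Next suppose that $\nu=j(\lambda)$. Then $j$ lifts to $W^\lambda$, $q$ is the union of $j''\Gamma^\lambda$, $a\in j(E^\lambda)$, and $\pi_a=j\re H(\lambda)$. For each $Y\subseteq H(\lambda)$ in $W^\lambda$ we have $j(Y)_a=Y$. Stage $\lambda$ is the same in $M$ as in $V$, and in particular it has the same positive triples. So $a\in j(Z)$ for each generator $Z$ of $F_\infty$. The same follows for diagonal intersections of generators, and hence for all $Z\in F_\infty$.

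Let $u$ be a closed set of indices of $U^\lambda$ with $|u|\le\lambda$. Let $e$ be an isomorphism onto $U^\lambda|u$ of a scheme $R$ with indices in $H(\lambda)$. Apply $j$ to the member of $F_\infty$ given by Lemma \ref{master} for $R$. Since $j(R)_a=R$, the union of $j''g_e$ is a condition in $j(R)$. Its image under $j(e)$ is $q\re j(u)$, which is therefore a condition. The closed sets $j(u)$ cover $\dom q$, so $q\in U^\nu$.
\end{proof}

Force with $\mathbb T$ below $\bar p$ over $V[G_{\chi+1}]$. Then $j$ lifts to $V[G_{\theta+1}]$, and
\[
\{Z\in V[G_{\theta+1}]:Z\subseteq\Pw_\kappa\theta,\ j''\theta\in j(Z)\}
\]
is a normal fine $\kappa$-complete ultrafilter for that model. It is a subset of a set of size $\chi$, so by strategic closure it belongs to $V[G_{\chi+1}]$. Since $|\Pw_\kappa\theta|=\theta$ and the iteration adds no $\theta$-sequences after stage $\theta$, it is a normal fine measure in $V[G]$. As $\theta$ was arbitrary, $\kappa$ is supercompact in $V[G]$, and Theorem \ref{main} is proved. \qed

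\end{document}
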